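# Diffractive Higgs boson photoproduction: the complete two-gluon amplitude and upper limits for peripheral collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the lowest-order amplitude for $\gamma p\to\gamma Hp$ by Double Pomeron Exchange. The result holds for any fraction of the photon momentum taken by the Higgs boson, any momentum transfer to the photon and any quark mass. The enhancement $M_H^2/k^2$ of earlier treatments cancels when the gauge-invariant $ggH$ vertex is kept. For massless quarks we derive a closed-form upper limit on the integrated rate. With a generous gluon density, it gives $4.4\times10^{-4}$ fb for $pp$ collisions at 14 TeV, before any Gap Survival Probability. At equal survival probability and Sudakov prescription, the published $pp$ and $p$Pb predictions exceed our limits by factors above 5000. A weaker limit holds for any photon wave function and any number of exchanged gluons.

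## 1. Introduction

In the Khoze–Martin–Ryskin (KMR) description of exclusive Higgs production, two gluons fuse while a third screens their color [1]. Gay Ducati and Silveira replaced one proton by a photon that splits into a color dipole [2]. For peripheral $pp$ collisions they obtained 0.08 fb with a Gap Survival Probability (GSP) of 3% [3]. Their later study gave 1.77 fb for $pp$ and 617 fb for $p$Pb collisions [4], and we know of no more recent calculation. All these works use the forward impact factor, with a negligible loss of photon energy.

Here we remove both restrictions, correct the Higgs vertex and bound the resulting cross section. We use light-front eikonal theory [5], gluon conversion into a Higgs boson in a color field [6], and the $\gamma\to q\bar qg$ wave function [7], which we rederive in a compact form. The new results are the amplitude in Eqs. (7) and (10) and the limits in Eqs. (20), (22) and (27).

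## 2. Partonic Level

Consider $\gamma q\to\gamma+H+q$ at energy $W$, with real photons. Plus momenta are measured in units of that of the incoming photon, and $\bar x=1-x$ for any fraction. The Higgs boson takes the fraction $x$, and the outgoing photon has transverse momentum $\Delta$. The target loses the fraction $x_2=M_H^2/(xW^2)$ and recoils with transverse momentum $P$. The screening gluon carries transverse momentum $k$.

As in Ref. [1], we take $x_2\ll1$, treat transverse momenta as small compared with $M_H$, and neglect $P$ inside the gluon loop. We assume nothing about $x$ or $\Delta/k$.

The heavy-top vertex is

$$V^{\mu\nu}_{ab}=C\,\delta_{ab}\,(q_1\!\cdot q_2\,g^{\mu\nu}-q_2^\mu q_1^\nu),\qquad C=\frac{\alpha_s(M_H^2)}{3\pi v}. \tag{1}$$

The origin of our disagreement with Refs. [2–4] is visible already at $\Delta=0$ and $x\ll1$. There the gluons are polarized along the beam momenta $P_1$ and $P_2$, and

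$$P_{1\mu}P_{2\nu}V^{\mu\nu}=\frac{CW^2}{2}\left[\Big(\frac{M_H^2}{2}+k^2\Big)-\frac{M_H^2}{2}\right]=\frac{CW^2}{2}\,k^2 . \tag{2}$$

The second term of the vertex, which gauge invariance requires, cancels $M_H^2$. Reference [2] neglects this term between its Eqs. (11) and (15). That step produces the integrand $M_H^2/k^6$ used in Refs. [2–4], in place of $1/k^4$.

For general $x$ we use the gauge $A^+=0$ and describe the target by a field $A^-$, with eikonal phase $\chi^a=g\int dx^+A_a^-$. The vertex reduces to $CH\,\partial^+\!A_a^i\,\partial_iA_a^-$. Comparison with the eikonal vertex $2p^+gA^-$ shows that a gluon of polarization $i$ converts into a Higgs boson with amplitude $(C/2g)\,\partial_i\chi^a$, up to a phase.

The conversion lasts a light-cone time of order $x/M_H^2$, much less than the dipole lifetime $1/k^2$. It therefore acts at the same instant as the screening gluon, which couples to the color charge density $\rho^a$. The target average is

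$$\int d^2B\,\langle\chi^a(y)\chi^b(y')\rangle=\frac{g^2\delta^{ab}}{8}\int\frac{d^2k}{k^4}\,e^{ik\cdot(y'-y)}F(k^2),$$

where $B$ is the impact parameter and $F=\alpha_sC_F/\pi$ for a quark.

Let $a_i^a(x,\kappa)$ annihilate a gluon with transverse momentum $\kappa=k-\Delta$, and normalize all states to delta functions. The amplitude is then $(Cg/16)\int d^2k\,F\,k^i\langle\gamma'|\rho^aa_i^a|\gamma\rangle/k^4$. Its square is the cross section per $dx\,d^2\Delta\,d^2P/(2\pi)^2$, so that

$$\frac{d\sigma}{dy_H\,d^2\Delta\,d^2P}=\frac{\sigma_0}{4\pi^2}\sum_{\lambda'}|A_{\lambda\lambda'}|^2,\qquad \sigma_0=\frac{\pi C^2}{64}=\frac{\alpha_s^2(M_H^2)}{576\pi v^2}, \tag{3}$$

$$A_{\lambda\lambda'}=\int\frac{d^2k}{k^4}\,F(k^2)\,f_{\lambda\lambda'},\qquad f_{\lambda\lambda'}=\sqrt{\alpha_sx}\;k^i\langle\gamma_{\lambda'}|\rho^a(k)\,a_i^a(x,\kappa)|\gamma_\lambda\rangle . \tag{4}$$

As a check, replacing the photon by a quark at $x\ll1$ and $\Delta=0$ gives $f=\alpha_sC_F/\pi$. Equation (3) then reproduces the KMR formula, including its normalization.

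At lowest order, Eq. (4) is the overlap of the $q\bar qg$ state of the initial photon with the $q\bar q$ state of the final one. Screening of the fusing gluon itself vanishes by color.

In two-component form [5], a boson of momentum $(K^+,K)$ couples to a quark line with the factor $\sqrt{\alpha}/(2\pi\sqrt{K^+})$, its charge, and the vertex

$$\frac{2K^i}{K^+}-\frac{(\sigma\cdot p_{\rm out}-im)\,\sigma^i}{p^+_{\rm out}}-\frac{\sigma^i\,(\sigma\cdot p_{\rm in}+im)}{p^+_{\rm in}} .$$

For a gluon, $\alpha\to\alpha_s$. The instantaneous term is $\sigma^i\sigma^j/p^+$, and an antiquark is a quark with reversed momentum. The splitting of a photon with polarization $\epsilon$ into a quark $(z,p)$ and an antiquark $(\bar z,-p)$ is thus described by

$$\psi_\epsilon(z,p)=\frac{z\,\sigma\!\cdot\!\epsilon\;\sigma\!\cdot\! p-\bar z\,\sigma\!\cdot\! p\;\sigma\!\cdot\!\epsilon+im\,\sigma\!\cdot\!\epsilon}{p^2+m^2}. \tag{5}$$

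Let the quark now emit the gluon. Denote by $\beta$ the antiquark's share of the remaining plus momentum and by $l$ the relative momentum of the pair. We use

$$z=1-\bar x\beta,\quad p=l+\beta\kappa,\quad p'=l-\bar\beta\kappa,\quad \xi=\bar\beta\kappa-xl,\quad \mathcal D=x(l^2+m^2)+\beta\bar\beta\kappa^2 .$$

The three-body energy denominator is $\mathcal D/(x\bar x\beta\bar\beta)$. The wave function, contracted with $k^i$, is

$$\Psi_\epsilon=\frac{x\bar x\beta\bar\beta}{z\,\mathcal D}\left\{\left[\frac{2k\cdot\xi}{x}+\frac{(\sigma\!\cdot\!\xi+imx)\,\sigma\!\cdot\! k}{\bar x\bar\beta}\right]\psi_\epsilon(z,p)-\sigma\!\cdot\! k\;\sigma\!\cdot\!\epsilon\right\}. \tag{6}$$

The screening gluon shifts $l$ by $\beta k$ when it meets the quark. It shifts $l$ by $-\bar\beta k$, with the opposite sign of the charge, when it meets the antiquark. Emission from the antiquark doubles the result by charge conjugation, and the color trace is 4. The Jacobian $dz=\bar x\,d\beta$ combines with the factor $1/\sqrt{\bar x}$ of the final photon. We obtain

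$$\boxed{\,f_{\lambda\lambda'}=\frac{\alpha\alpha_s\sqrt{\bar x}}{\pi^3}\sum_qe_q^2\int_0^1\!d\beta\!\int\! d^2l\;{\rm Tr}\Big\{\big[\psi_{\epsilon'}(\bar\beta,l+\beta k)-\psi_{\epsilon'}(\bar\beta,l-\bar\beta k)\big]^\dagger\Psi_\epsilon\Big\}.} \tag{7}$$

For massless quarks this simplifies. Write transverse vectors as complex numbers, such as $p=p^1+ip^2$. Then $\psi_+=\sqrt2\,{\rm diag}(z,-\bar z)/p^*$ and $\psi_-=\sqrt2\,{\rm diag}(-\bar z,z)/p$. The matrix $\Psi_+$ is diagonal, with

$$\Psi_{11}=\frac{\sqrt2\,\bar x\beta\bar\beta}{\mathcal Dp^*}\Big[\xi k^*+\frac{z\,\xi^*k}{\bar x\bar\beta}\Big],\qquad
\Psi_{22}=-\frac{\sqrt2\,\bar x\beta\bar\beta}{\mathcal Dp^*}\Big[\frac{\beta}{\bar\beta}\,\xi k^*+(xl^*+\beta\kappa^*)k\Big]. \tag{8}$$

In the $22$ term of the trace we change variables $(\beta,l)\to(\bar\beta,-l)$. The identities

$$\beta\xi p'^*-\bar\beta(\beta\kappa+xl)p^*=-\mathcal D,\qquad zp'-\bar x\bar\beta p=-\xi$$

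then give

$$\Psi_{11}(\beta,l)-\Psi_{22}(\bar\beta,-l)=-\frac{\sqrt2}{p^*p'^*}\Big[\bar x\bar\beta k^*+\beta k\,\frac{\xi^{*2}}{\mathcal D}\Big]. \tag{9}$$

With $\mathcal N=\alpha\alpha_s\sum_qe_q^2/\pi^3$, the helicity-conserving amplitude is

$$f_{++}=2\mathcal N\sqrt{\bar x}\int_0^1\!d\beta\,\bar\beta\!\int\!\frac{d^2l}{p^*p'^*}\left[\frac1{l-\bar\beta k}-\frac1{l+\beta k}\right]\left[\bar x\bar\beta k^*+\beta k\,\frac{\xi^{*2}}{\mathcal D}\right]. \tag{10}$$

For $f_{+-}$, the weight $\bar\beta$ in front becomes $-\beta$ and the first bracket is conjugated. Parity gives the other two amplitudes.

Two limits check Eq. (10). For $x\to0$, partial fractions in $l$ and $l^*$ give

$$f_{++}=4\pi\mathcal N\,\frac{k\cdot\kappa}{|\kappa|^2}\int_0^1d\beta\,(\beta^2+\bar\beta^2)\ln\frac{|k-\beta\Delta|^2}{\beta^2|\Delta|^2}. \tag{11}$$

This is the non-forward photon impact factor [8] multiplied by the gluon emission factor.

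For $|\Delta|\ll|k|$ at any $x$, the regions near $l=-\beta k$ and $l=\bar\beta k$ give

$$f_{++}\simeq2\pi\mathcal N\sqrt{\bar x}\,h(x)\ln\frac{k^2}{\Delta^2},\qquad h(x)=\frac{4-x}{3}+\frac x{\bar x}+\frac{x\ln x}{\bar x^2}. \tag{12}$$

The same function equals $\int_0^1d\beta\,(z\bar\beta+\bar z\beta)(2-x/z)$. This is the skewed quark distribution of the photon [9] folded with the gluon emission kernel, as collinear factorization requires. At $x=0$, Eq. (12) has the logarithm of the impact factor of Ref. [3]. The dipole therefore brings no extra power of $1/k^2$.

## 3. Photon-Proton Process

For a proton target, $F$ becomes the skewed unintegrated gluon density, including the Sudakov factor and multiplied by $e^{-bP^2/2}$. We take $F$ real and zero outside $\Lambda<k<M_H$, where $\Lambda$ is the QCD scale, and define

$$G(k^2)=\int^{k^2}\frac{dq^2}{q^2}\,F(q^2).$$

Integration over $P$ gives

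$$\frac{d\sigma_{\gamma p}}{dy_H}=\frac{\sigma_0}{4\pi b}\big(\|A_{++}\|^2+\|A_{+-}\|^2\big),\qquad \|A\|^2=\int d^2\Delta\,|A|^2 . \tag{13}$$

We now bound these norms for massless quarks and arbitrary $F$.

First we pass to coordinate space. Let $r$ and $R$ be conjugate to $l$ and $\kappa$, and set $u=R-\beta r$ and $w=R+\bar\beta r$. The two terms of Eq. (9) transform as

$$\int\frac{d^2l\,d^2\kappa}{(2\pi)^2}\,\frac{e^{i(l\cdot r+\kappa\cdot R)}}{p^*p'^*}\left\{1,\ \frac{\xi^{*2}}{\mathcal D}\right\}=\left\{\frac1{u^*w^*},\ \frac{\Omega}{uw}\right\},\qquad \Omega=\frac{(\bar\beta r+xR)^2}{\beta\bar\beta|r|^2+x|R|^2}. \tag{14}$$

The first integral factorizes in $p$ and $p'$. In the second, put $l^*=\nu\kappa^*$, so that $d^2l=|\kappa|^2d^2\nu$. The Jacobian removes all dependence on $\kappa$ except in the exponential. The $\kappa$ integral then gives $\delta^2(\nu r+R)$, which fixes $\nu$.

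Next we perform the $l$ integral of Eq. (10) and the $k$ integral of Eq. (4). The result is $A_{++}=\int d^2R\,e^{i\Delta\cdot R}\tilde A(R)$, where

$$\tilde A=2\mathcal N\sqrt{\bar x}\int_0^1\!d\beta\,\bar\beta\!\int\frac{d^2r}{r}\left[\frac{\bar x\bar\beta\,E^*}{u^*w^*}+\frac{\beta\,\Omega\,E}{uw}\right], \tag{15}$$

$$E=\frac u{|u|}\,\phi(|u|)-\frac w{|w|}\,\phi(|w|),\qquad \phi(d)=\int\frac{dk}{k^2}\,F(k^2)\,J_1(kd).$$

An integration by parts gives $\phi(d)/d=\frac12\int dk\,G\,J_2(kd)/k$. Parseval's theorem for the Hankel transform then yields

$$\Phi^2\equiv\int\frac{d^2R}{|R|^2}\,\phi^2(|R|)=\frac\pi4\int\frac{dk^2}{k^4}\,G^2(k^2). \tag{16}$$

By the Schwarz inequality, $\beta|\Omega|\le\bar\beta+x\beta$. The modulus of the bracket in Eq. (15) is therefore at most

$$\big[(2-x)\bar\beta+x\beta\big]\,\frac{|\phi(|u|)|+|\phi(|w|)|}{|u||w|}.$$

Put $r=R/\nu$ and apply Minkowski's inequality to the integrals over $\beta$ and $\nu$. Since $\Phi$ does not change when the argument of $\phi$ is rescaled, Plancherel's theorem gives

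$$\|A_{++}\|\le8\pi\mathcal N\sqrt{\bar x}\;\Phi\int_0^1\!d\beta\,\bar\beta\,\big[(2-x)\bar\beta+x\beta\big]\int\frac{d^2\nu}{|\nu|\,|\nu-\beta|\,|\nu+\bar\beta|}. \tag{17}$$

The same holds for $A_{+-}$ with the first $\bar\beta$ replaced by $\beta$.

The $\nu$ integral is half the area of the period rectangle of $d\nu/\sqrt{\nu(\nu-\beta)(\nu+\bar\beta)}$. The sides of this rectangle are $4\mathsf K(\beta)$ and $4\mathsf K(\bar\beta)$, where $\mathsf K(\beta)$ is the complete elliptic integral of parameter $\beta$. The integral thus equals $8\mathsf K(\beta)\mathsf K(\bar\beta)$.

The required moments are known [10], and also follow from the Legendre series $\mathsf K(\beta)=\sum_n2P_n(2\beta-1)/(2n+1)$:

$$\int_0^1d\beta\,\{\beta^2,\ \beta\bar\beta\}\;\mathsf K(\beta)\mathsf K(\bar\beta)=\frac{\pi^3}{256}\,\{11,\ 5\}. \tag{18}$$

Hence

$$\|A_{++}\|\le\frac{\pi^4}2\,\mathcal N\sqrt{\bar x}\,(11-3x)\,\Phi,\qquad \|A_{+-}\|\le\frac{\pi^4}2\,\mathcal N\sqrt{\bar x}\,(5+3x)\,\Phi . \tag{19}$$

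The event rate, integrated over all momentum transfers, obeys

$$\boxed{\,\frac{d\sigma_{\gamma p}}{dy_H}\le\frac{\pi^2\sigma_0}{64\,b}\Big(\alpha\alpha_s\sum_qe_q^2\Big)^2(1-x)\,(146-36x+18x^2)\int\frac{dk^2}{k^4}\,G^2(k^2).} \tag{20}$$

To see how much is lost in this bound, average Eq. (11) over the direction of $k$. With $\eta=k^2/\Delta^2$, a Fourier expansion gives the exact amplitude at $x\to0$:

$$A_{++}=4\pi^2\mathcal N\!\int\!\frac{dk^2}{k^4}F\!\int_0^1\!d\beta\,(\beta^2+\bar\beta^2)\times\begin{cases}-\ln(1-\eta/\beta),&\eta<\beta^2,\\ -\ln\bar\beta,&\beta^2<\eta<1,\\ \ln[(\eta-\beta)/\beta^2],&\eta>1.\end{cases} \tag{21}$$

Take $F\propto|k|$ over a long interval of $\ln k$. Equation (21) then gives

$$\frac{\|A_{++}\|}{\pi^3\mathcal N\Phi}\to\frac{32\,(22\ln2-1)}{15\pi}=9.7,$$

while Eq. (19) allows $11\pi/2=17.3$. At small $x$, the constant in the dominant amplitude is thus within a factor 1.8 of the best possible one.

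A second limit needs neither a perturbative photon nor two-gluon exchange. It uses the Schwarz inequality in the manner of the positivity bounds on skewed distributions [11].

Treat the proton as an ensemble of color fields. In a given field, fix the position and momentum fraction of the Higgs boson. Let $|X\rangle$ be the photon remnant left by the conversion, centered at impact parameter $B$, and let $\hat S$ be its unitary eikonal scattering operator. The remnant is a color octet, so $\langle\gamma'|X\rangle=0$. With an overline for the ensemble average,

$$\Big|\overline{\langle\gamma'|\hat S|X\rangle}\Big|^2=\Big|\overline{\langle\gamma'|\hat S-1|X\rangle}\Big|^2\le\overline{\langle\gamma'|2-\hat S-\hat S^\dagger|\gamma'\rangle}\;\;\overline{\langle X|X\rangle}.$$

The first factor on the right is $d\sigma_{\rm tot}^{\gamma p}/d^2B$. The second integrates to the inclusive cross section for Higgs production by gluons of the photon. Choosing the polarization of $\gamma'$ along the amplitude vector accounts for the sum over final polarizations. Therefore

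$$\sigma(\gamma p\to\gamma Hp)\le\omega\;\sigma(\gamma p\to HX),\qquad \omega=\max\frac{d\sigma^{\gamma p}_{\rm tot}}{d^2B}. \tag{22}$$

The maximum runs over $B$, the photon polarization and energies up to $W$.

## 4. Peripheral Collisions

Let $n(\zeta)$ be the flux of photons with momentum fraction $\zeta$, summed over the emitting beams. Then

$$\sigma=S^2_{gap}\int d\zeta\,n(\zeta)\int\frac{dx}x\,\frac{d\sigma_{\gamma p}}{dy_H},\qquad x_2=\frac{\tau}{x\zeta},\qquad\tau=\frac{M_H^2}{s}. \tag{23}$$

We need only one property of the gluon density. With $R_g$ the skewness factor, we assume

$$0\le R_g\,x_2g(x_2,k^2)\le g_0/\sqrt{x_2}\qquad(k\le M_H). \tag{24}$$

We take $g_0=1.5$. For $R_g=1.2$ this allows $x_2g$ to reach 12.5 at $x_2=10^{-2}$ and 40 at $x_2=10^{-3}$. Global fits give roughly 8 and 30 at $k=M_H$, and less at the scales that dominate the integral.

Three prescriptions for the Sudakov factor $T$ are relevant. Writing $\partial=\partial/\partial\ln k^2$, they are:

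- $F=R_gT\,\partial(x_2g)$, as in Ref. [3];
- $F=R_g\sqrt T\,\partial(\sqrt T\,x_2g)$, the KMR form with a factor $\sqrt T$ on the photon side;
- $F=R_g\,\partial(\sqrt T\,x_2g)$, as in Ref. [4].

The first two give $G=R_g\,(T\,x_2g-\theta\int x_2g\,dT)$, with $\theta=1$ and $\frac12$ respectively. Since $T$ increases with $k$, both terms are non-negative and at most $g_0T/\sqrt{x_2}$. Hence $G^2\le g_0^2T^j/x_2$ with $j=2$. The third prescription gives the same inequality with $j=1$.

We use the next-to-leading-logarithmic Sudakov factor [12] with one-loop running:

$$T=\exp\left[-\int_{k^2}^{\mu^2}\frac{dq^2}{q^2}\frac{\alpha_s(q^2)}{2\pi}\Big(3\ln\frac{M_H^2}{q^2}-\frac{\beta_0}2\Big)\right]=\Big(\frac L{L_1}\Big)^{cL_1}e^{c(L_1-L)} . \tag{25}$$

Here $L=\ln(k^2/\Lambda^2)$, $L_1=\ln(\mu^2/\Lambda^2)$ and $c=6/\beta_0$. The scale is $\mu^2=M_H^2e^{-\beta_0/6}\simeq M_H^2/4$, and $T=1$ above it. Extending the $L$ integral to infinity gives

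$$I_j\equiv\int\frac{dk^2}{k^4}\,T^j\le\frac1{\Lambda^2}\Big(\frac e{L_1}\Big)^{jcL_1}\frac{\Gamma(jcL_1+1)}{(1+jc)^{jcL_1+1}}+\frac1{\mu^2}. \tag{26}$$

For $M_H=125$ GeV, $\beta_0=25/3$ and $\Lambda=0.15$ GeV, one has $c=0.72$ and $L_1=12.06$. Then $I_2\le0.0204$ GeV$^{-2}$ and $I_1\le0.101$ GeV$^{-2}$.

Because $1/x_2=x\zeta/\tau$, the remaining integrals in Eq. (23) factorize. The $x$ integral is $\int_0^1dx\,\bar x\,(146-36x+18x^2)=137/2$, and we find

$$\boxed{\;\sigma\le S_{gap}^2\;\frac{137\pi^2}{128}\,\frac{\sigma_0\,g_0^2\,I_j}{b\,\tau}\Big(\alpha\alpha_s\sum_qe_q^2\Big)^2\langle\zeta\rangle,\qquad\langle\zeta\rangle=\int d\zeta\,\zeta\,n(\zeta).\;} \tag{27}$$

The proton flux [13] satisfies, for each beam,

$$\zeta n\le\frac\alpha\pi\int_{m_p^2\zeta^2}^\infty\frac{dQ^2}{Q^2}\Big(1+\frac{Q^2}{Q_0^2}\Big)^{-4},\qquad Q_0^2=0.71\ {\rm GeV}^2 .$$

Exchanging the order of integration gives $\langle\zeta\rangle\le5\alpha Q_0/(8m_p)=4.1\times10^{-3}$ for the two beams together.

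For photons from a lead nucleus we use the point-charge flux outside $B_{\min}=7.8$ fm, as in Ref. [4]. The integral $\int_0^\infty t^2K_1^2(t)\,dt=3\pi^2/32$ gives $\langle\zeta\rangle\le3\pi Z^2\alpha/(16\,m_NB_{\min})=0.785$.

We take $b=5.5$ GeV$^{-2}$ and $\sum e_q^2=2/3$, as in Ref. [3]. The value $\alpha_s(M_H^2)=0.113$ gives $\sigma_0=45.4$ fb. In the dipole we use $\alpha_s=0.3$, the running value at the peak of the integrand of $I_1$. For $pp$ collisions at 14 TeV,

$$\sigma_{pp}\le4.4\times10^{-4}\,S_{gap}^2\ {\rm fb}\quad(j=2),\qquad \sigma_{pp}\le2.2\times10^{-3}\,S_{gap}^2\ {\rm fb}\quad(j=1). \tag{28}$$

For $p$Pb collisions at 8.8 TeV and $j=1$, the limit is $0.17\,S_{gap}^2$ fb.

Equation (22) can be evaluated in the same way. At leading order, the inclusive $pp$ cross section is at most

$$\sigma_0\,\langle\zeta\rangle\,\langle x\rangle_g\,\max(x_2^2g)/\tau .$$

The gluon momentum fraction $\langle x\rangle_g$ of the photon cannot exceed the probability of its hadronic component, $\Delta\alpha_{\rm had}\simeq0.03$. With $\max(x_2^2g)\simeq0.12$, the inclusive cross section is below about 8.4 fb. A Gaussian profile with $\sigma^{\gamma p}_{\rm tot}\le0.3$ mb and a slope of at least 5.5 GeV$^{-2}$ gives $\omega\le0.023$. With these inputs, $\sigma_{pp}\lesssim0.2\,S_{gap}^2$ fb.

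## 5. Discussion

The large reduction comes from Eq. (2). At the few GeV that dominate the loop, $M_H^2/k^2$ is of order $10^3$, and it enters the rate squared. Our limits are small even though they include all momentum transfers, whereas Ref. [3] integrates only up to 0.03 GeV$^2$. The $x$ integral leading to Eq. (27) is dominated by $x$ of order one, which is why the amplitude is needed beyond the small-$x$ limit.

Equation (20) is an inequality within the model of Refs. [2–4]: a perturbative dipole of massless quarks and two-gluon exchange. We have not integrated Eq. (7) numerically, so Eq. (28) is an upper limit and not a central value. Its numerical value rests on Eq. (24) and scales as $g_0^2\alpha_s^2$. Adding charm as a massless flavor multiplies it by $25/9$. We have not proved Eq. (20) for massive quarks.

Gluon evolution inside the photon and its non-perturbative component also lie outside that model. They are covered by Eq. (22), whose evaluation assumes a Gaussian profile and the leading-order inclusive rate. That limit is much weaker. It is still more than ten times below the 2.7 fb and 59 fb that Refs. [3] and [4] imply before the GSP is applied.

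## 6. Conclusions

We have obtained the lowest-order amplitude for diffractive Higgs photoproduction with its full dependence on the photon energy loss, the momentum transfer and the quark mass. We have also bounded the cross section in closed form. The table compares the limits with the published values. Its last two rows include the factor $K_{NLO}=1.5$ used in Ref. [4].

| Collision | Sudakov factor | Published, GSP 3% (fb) | Limit, GSP 3% (fb) | Limit, GSP 100% (fb) |
|---|---|---|---|---|
| $pp$, 14 TeV | $T$ | 0.08 [3] | $1.4\times10^{-5}$ | $4.4\times10^{-4}$ |
| $pp$, 14 TeV | $\sqrt T$ | 1.77 [4] | $1.0\times10^{-4}$ | $3.3\times10^{-3}$ |
| $p$Pb, 8.8 TeV | $\sqrt T$ | 617 [4] | $7.4\times10^{-3}$ | 0.25 |

Using $M_H=120$ GeV, as in Ref. [4], raises the limits by less than 20%. The published values still exceed them by factors above 5000.

Reference [3] suggested that a larger GSP could improve the standing of this channel against $\gamma\gamma$ fusion, which gives about 0.1 fb. Within the model, this cannot happen. Even with a GSP of 100%, the $pp$ cross section is at least thirty times smaller than that of $\gamma\gamma$ fusion.

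## References

[1] V.A. Khoze, A.D. Martin, M.G. Ryskin, Phys. Lett. B **401**, 330 (1997); Eur. Phys. J. C **23**, 311 (2002).

[2] M.B. Gay Ducati, G.G. Silveira, Phys. Rev. D **78**, 113005 (2008), arXiv:0809.0425.

[3] M.B. Gay Ducati, G.G. Silveira, arXiv:0910.2595.

[4] M.B. Gay Ducati, G.G. Silveira, Phys. Rev. D **82**, 073004 (2010), arXiv:1007.1182; arXiv:1101.5604.

[5] J.D. Bjorken, J.B. Kogut, D.E. Soper, Phys. Rev. D **3**, 1382 (1971); W.-M. Zhang, A. Harindranath, Phys. Rev. D **48**, 4881 (1993).

[6] P. Sun, B.-W. Xiao, F. Yuan, Phys. Rev. D **84**, 094005 (2011); A. Schäfer, J. Zhou, arXiv:1203.1534.

[7] G. Beuf, arXiv:1112.4501; arXiv:1708.06557; G. Beuf, T. Lappi, R. Paatelainen, arXiv:2204.02486.

[8] H. Cheng, T.T. Wu, Phys. Rev. **182**, 1852 (1969); N.G. Evanson, J.R. Forshaw, Phys. Rev. D **60**, 034016 (1999).

[9] S. Friot, B. Pire, L. Szymanowski, Phys. Lett. B **645**, 153 (2007).

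[10] J.G. Wan, Adv. Appl. Math. **48**, 121 (2012), arXiv:1101.1132.

[11] B. Pire, J. Soffer, O. Teryaev, Eur. Phys. J. C **8**, 103 (1999).

[12] T.D. Coughlin, J.R. Forshaw, JHEP **01**, 121 (2010), arXiv:0912.3280.

[13] M. Drees, D. Zeppenfeld, Phys. Rev. D **39**, 2536 (1989).
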